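\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\one}{\mathbf{1}}

\title{$\chi^2$-confidence sets with a dimension-free remainder\\ for arbitrary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct confidence sets for a group of $q$ coefficients in a Gaussian linear model with a fixed design and many nuisance parameters. Each linear contrast of the group is de-sparsified by its own penalized regression. The resulting intervals hold simultaneously with Scheff\'e's $\chi_q^2$ critical value, although their weights are not linear in the contrast. The remainder term depends only on the error of the initial estimator: the factor $q$ in the theorem of van de Geer and Stucky disappears, and so does the cross term. No estimator with a Gaussian main term can achieve this in general. We also determine the size of the sets. For every design their widths are within a factor $\sqrt2$ of the best that this remainder allows, in all directions at once, and $\sqrt2$ cannot be replaced by $1$. The proof rests on a comparison inequality for Gaussian maxima in which the dominating matrix is indefinite.
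\end{abstract}

\section{Introduction}

Consider the model $Y=X\beta^0+\epsilon$, where $X$ is a fixed $n\times p$ matrix and $\epsilon\sim\mathcal N_n(0,\sigma_0^2I)$. The number of variables $p$ may be much larger than $n$. We want a confidence set for the coefficients $\beta_J^0$ in a given group $J$ of size $q<p$. Our only assumption on the design is that $X_J$ has rank $q$. Without it $\beta_J^0$ is not identified even when the other coefficients are known.

For $q=1$, de-sparsified estimators were developed in \cite{ZZ,vdGBRD,JM}. Building on \cite{Donoho}, the paper \cite{AKK} shows that the residual of a penalized regression of $X_J$ on $X_{-J}$ gives the best trade-off between bias and variance, whatever the design.

For groups, van de Geer and Stucky \cite[Theorems 1 and 3]{vdGS} start from an initial estimator $\hat\beta$, a norm $\Omega$ (usually $\ell_1$) and a tuning parameter $\lambda$. Provided a residual Gram matrix is non-singular, they obtain an estimator $\hat b_J$ and a matrix $M$ with
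\begin{equation}\label{old}
M(\hat b_J-\beta_J^0)/\sigma_0=\mathcal N_q(0,I)+e,\qquad
\|e\|_\infty^2\le \rem:=n\lambda^2\,\Omega^2(\hat\beta_{-J}-\beta_{-J}^0)/\sigma_0^2 .
\end{equation}
For the quadratic statistic this gives
\begin{equation}\label{old2}
\|M(\hat b_J-\beta_J^0)\|_2^2/\sigma_0^2\le \chi_q^2+2\chi_q\sqrt{q\,\rem}+q\,\rem .
\end{equation}
The size of the sets and the choice of $\lambda$ are left open there. More structured norms are treated in \cite{SvdG}. Mitra and Zhang \cite{MZ} bound the remainder in $\ell_2$, and avoid the factor $q$ when $\beta^0$ is group sparse with groups as large as $J$. For $s_0$ unstructured non-zero coefficients their condition is $s_0\sqrt{(q+\log p)\log p}=o(\sqrt n)$. All these results have a Gaussian main term. We will see that the factor $q$ is the price of such a term.

We therefore de-sparsify every contrast separately and take the largest normalized error, in the manner of Scheff\'e \cite{Scheffe}. Suprema of linear statistics also underlie the polyhedral estimates of \cite{JN}, which are calibrated by a union bound. See \cite{Batlle} for other simultaneous regions under convex constraints. In our case the weights fill a curved set whose linear span may be all of $\R^n$, so Scheff\'e's argument does not apply.

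Theorem \ref{main} shows that his critical value is valid nevertheless. Our statistic $T$ satisfies
\[
T^2(\beta_J^0)/\sigma_0^2\le\zeta^2+\rem ,
\]
where $\zeta^2$ is a pivot whose quantiles, from the median upwards, are at most those of $\chi_q^2$. The $\chi_q^2$ quantile can thus be used as soon as $\rem=o_{\PP}(\sqrt q)$, whereas \cite{vdGS} ask for $\rem=o_{\PP}(1/\sqrt q)$. A small remainder is of no use if the sets are large, so the theorem also bounds their widths. Theorem \ref{optimal} shows that this bound is optimal up to $\sqrt2$, for every design and in every direction.

The regressions are defined in Section \ref{sec.lasso} and the confidence sets in Section \ref{sec.sets}. Section \ref{sec.comp} states the comparison inequality. Section \ref{sec.size} treats the size of the sets and compares with \eqref{old} at equal size. A discussion follows in Section \ref{sec.disc}, and Section \ref{sec.proofs} has the proofs.

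\subsection{Notation}

The columns of $X$ with index in $J$ form $X_J$ and the others form $X_{-J}$. Vectors are split in the same way. Throughout, $\Omega$ is an arbitrary norm on $\R^{p-q}$ and $\lambda>0$ does not depend on $Y$. We write $c_\alpha^2$ for the $(1-\alpha)$-quantile of $\chi_q^2$, and $\Phi$ and $\varphi$ for the standard normal distribution function and density. The vector of ones is $\one$. Inequalities between vectors are entrywise, and $\succeq$ is the positive semi-definite order.

\section{The direction-wise Lasso}\label{sec.lasso}

For each direction $b\in\R^q$ we regress $X_Jb$ on $X_{-J}$:
\begin{equation}\label{N}
N^2(b):=\min_\gamma\Big\{\|X_Jb-X_{-J}\gamma\|_2^2+n\lambda^2\Omega^2(\gamma)\Big\}.
\end{equation}
Then $N=N_\lambda$ is a norm on $\R^q$. With $\hat\gamma(b)$ a minimizer, put
\[
r(b):=X_Jb-X_{-J}\hat\gamma(b),\qquad d(b):=\sqrt n\lambda\,\Omega(\hat\gamma(b)),
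\]
so that $N^2(b)=\|r(b)\|_2^2+d^2(b)$. By strict convexity of the loss, $r(b)$ and $d(b)$ do not depend on the choice of the minimizer. The map $r$ is homogeneous but in general not linear. We need the following form of the KKT-conditions.

\begin{lemma}\label{KKT}
For all $b,b'\in\R^q$ and $\gamma\in\R^{p-q}$,
\begin{gather}
|r(b)^TX_{-J}\gamma|\le d(b)\sqrt n\lambda\,\Omega(\gamma),\label{K1}\\
r(b)^TX_Jb=N^2(b),\qquad |r(b)^TX_Jb'-r(b)^Tr(b')|\le d(b)d(b').\label{K2}
\end{gather}
Moreover, let $a\in\R^q$, and let $(b,\gamma)$ minimize $\|X_Jb-X_{-J}\gamma\|_2^2+n\lambda^2\Omega^2(\gamma)-2a^Tb$. Then $X_J^Tr(b)=a$.
\end{lemma}

\section{Confidence sets for $\beta_J^0$}\label{sec.sets}

\subsection{The construction}

Let $\hat\beta$ be any initial estimator. It may be computed from the same data.

\begin{definition}
Put $D(b):=\sqrt{N^2(b)+d^2(b)}$ and $\Psi(y):=\sup_{b\ne0}|r(b)^Ty|/D(b)$ for $y\in\R^n$. The \emph{de-sparsified Scheff\'e statistic} and its \emph{size norm} are
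\[
T(\theta):=\Psi(Y-X_J\theta-X_{-J}\hat\beta_{-J}),\qquad \|b\|_\lambda:=\Psi(X_Jb)\qquad(\theta,b\in\R^q).
\]
\end{definition}

They take the place of $\|M(\hat b_J-\theta)\|_2$ and $\|Mb\|_2$. The confidence sets are the convex sets $\{\theta:T(\theta)\le R\}$.

For a contrast $a\ne0$, take $b$ with $X_J^Tr(b)=a$ as in Lemma \ref{KKT}. Then $T(\beta_J^0)\le R$ implies
\begin{equation}\label{intervals}
a^T\beta_J^0\ \in\ a^T\hat\beta_J+r(b)^T(Y-X\hat\beta)\ \pm\ D(b)R
\end{equation}
for all $a$ at once. The centre is a one-step estimator of $a^T\beta_J^0$. Each interval costs one convex program, and the contrasts may be chosen after looking at the data.

\subsection{The main result}

\begin{theorem}\label{main}
Let $Y\sim\mathcal N_n(X\beta^0,\sigma_0^2I)$, and let $\Omega$, $\lambda$ and $\hat\beta$ be arbitrary.
\begin{enumerate}
\item[(i)] With $\rem=n\lambda^2\Omega^2(\hat\beta_{-J}-\beta_{-J}^0)/\sigma_0^2$ and $\zeta:=\sup_{b\ne0}|r(b)^T\epsilon|/(\sigma_0N(b))$,
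\[
T^2(\beta_J^0)/\sigma_0^2\le\zeta^2+\rem,\qquad\text{and}\qquad \PP(\zeta>c_\alpha)\le\alpha\quad\text{for all }0<\alpha\le1/2 .
\]
\item[(ii)] The set $\{\theta:T(\theta)\le R\}$ has diameter at most $2R$ in the norm $\|\cdot\|_\lambda$, and
\[
\|b\|_\lambda\ge\max\big\{\|r(b)\|_2,\ N(b)/\sqrt2\big\}\qquad\text{for all }b\in\R^q .
\]
\end{enumerate}
\end{theorem}

No non-singularity condition is needed. When $X_J^TX_{-J}=0$, the variable $T^2(\beta_J^0)/\sigma_0^2=\zeta^2$ is exactly $\chi_q^2$-distributed, so $c_\alpha$ cannot be lowered. An unknown noise level is handled as follows.

\begin{corollary}\label{cor}
(i) Let $\alpha\le1/2$. Suppose that a statistic $\bar\sigma$ and a constant $\rho$ satisfy $\sigma_0\le\bar\sigma$ and $\Omega(\hat\beta_{-J}-\beta_{-J}^0)\le\rho\bar\sigma$ with probability at least $1-\alpha'$. Then
\[
\PP\Big(T(\beta_J^0)\le\bar\sigma\sqrt{c_\alpha^2+n\lambda^2\rho^2}\Big)\ge1-\alpha-\alpha' .
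\]
(ii) Fix $\alpha<1/2$ and let $q$ vary with $n$ in any way. If $\rem=o_{\PP}(\sqrt q)$ and $\hat\sigma^2/\sigma_0^2=1+o_{\PP}(1/\sqrt q)$, then $\liminf\PP(T(\beta_J^0)\le\hat\sigma c_\alpha)\ge1-\alpha$.
\end{corollary}

For the square-root Lasso, bounds of the type required in (i) are given in \cite[Section 5]{vdGS}.

\section{A comparison inequality for Gaussian maxima}\label{sec.comp}

By \eqref{K2}, the covariance of the process $r(b)^T\epsilon/\sigma_0$ is close to the kernel $r(b)^TX_Jb'$, which has rank at most $q$. That kernel need not be symmetric, and its symmetric part need not be positive semi-definite. The symmetric part does have at most $q$ positive eigenvalues, and this is enough.

\begin{theorem}\label{comparison}
Let $(\xi_1,\dots,\xi_m)$ be centred Gaussian with covariance matrix $K$, where $K_{ii}\le1$. Put $d_i:=\sqrt{1-K_{ii}}$. Let $A$ be a symmetric matrix with unit diagonal and at most $q$ positive eigenvalues, such that
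\[
|A_{ij}-K_{ij}|\le d_id_j\qquad\text{for all }i,j .
\]
Then $\PP(\max_i|\xi_i|\le t)\ge\PP(\chi_q\le t)$ whenever the right-hand side is at least $1/2$.
\end{theorem}

If $A\succeq K$, this follows from Anderson's inequality \cite{Anderson}. We assume only that the $2\times2$ principal submatrices of $A-K$ are positive semi-definite, and $A$ may have any number of negative eigenvalues. Slepian's lemma \cite{Slepian} is not available either, since there is no Gaussian vector with covariance $A$.

Some restriction on $t$ is necessary. Take $q=2$, $m=3$, $K=I/2$ and $A_{ij}=-1/2$ for $i\neq j$. As $t\to0$ the two probabilities are of order $t^3$ and $t^2$.

The proof uses a maximum principle on the scale of $\Phi^{-1}$, an idea from Borell's proof of the Ehrhard inequality \cite{Borell}. Our differential operator is not elliptic, so we apply the principle at a min-max point. The last step, which requires probability at least $1/2$, is a known consequence of Ehrhard's inequality; see \cite{Fogarty} for comparisons of this kind.

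\section{The size of the confidence sets}\label{sec.size}

In Subsections \ref{sub.opt} and \ref{sub.gauss} we take $\sigma_0$ known and $\hat\beta_{-J}=0$. The error of the initial estimator is then $\Omega(\beta_{-J}^0)$.

\subsection{Optimality in every direction}\label{sub.opt}

\begin{definition}
A norm $\|\cdot\|$ on $\R^q$ is \emph{attainable} if for all $0<\alpha\le1/2$ and $\rho\ge0$ there is a confidence set, of any form, with two properties. It covers $\beta_J^0$ with probability at least $1-\alpha$ whenever $\Omega(\beta_{-J}^0)\le\rho\sigma_0$. Its diameter in $\|\cdot\|$ is at most $2\sigma_0\sqrt{c_\alpha^2+n\lambda^2\rho^2}$.
\end{definition}

By Theorem \ref{main}, $\|\cdot\|_\lambda$ is attainable. Larger norms mean smaller sets.

\begin{theorem}\label{optimal}
(i) For all $X$, $J$, $\Omega$ and $\lambda$, every attainable norm satisfies
\[
\|b\|\le N(b)\le\sqrt2\,\|b\|_\lambda\qquad\text{for all }b\in\R^q .
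\]
(ii) There are $X$, $\Omega$ and $\lambda$, with $q=2$, for which $N$ is not attainable.
\end{theorem}

The norm $N$ can be reached if one accepts a cross term. With $N$ in place of $D$ in the definition of $\Psi$, Lemma \ref{KKT} gives $\Psi(X_Jb)=N(b)$ and $T(\beta_J^0)/\sigma_0\le\zeta+\sqrt{\rem}$.

Given $\rho>0$, a good tuning parameter is $\lambda_*:=c_\alpha/(\sqrt n\rho)$. Indeed, by \eqref{N}, $N_{\lambda_*}(b)\le c_\alpha$ implies $N_\lambda^2(b)\le c_\alpha^2+n\lambda^2\rho^2$ for every $\lambda$. So the ball $\{N_\lambda^2\le c_\alpha^2+n\lambda^2\rho^2\}$ for $\lambda=\lambda_*$ lies within $\sqrt2$ times the corresponding ball for any other $\lambda$.

\subsection{The price of a Gaussian main term}\label{sub.gauss}

\begin{lemma}\label{expansion}
Let $\hat b_J$ be any estimator and $M$ a fixed $q\times q$ matrix. Suppose that for every $\beta^0$
\[
M(\hat b_J-\beta_J^0)/\sigma_0=\mathcal N_q(0,I)+e,\qquad \|e\|_2\le L\,\Omega(\beta_{-J}^0)/\sigma_0 .
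\]
Then for all $b$ and $\lambda$,
\begin{equation}\label{E1}
\|Mb\|_2\le\Big(1+\frac{\sqrt2L}{\sqrt n\lambda}\Big)\|b\|_\lambda .
\end{equation}
If $\Omega$ is the $\ell_1$-norm and $\Lambda$ is the smallest eigenvalue of $X_{-J}X_{-J}^T/(p-q)$, then
\begin{equation}\label{E2}
L^2\ge\Lambda\,\tr\big(M(X_J^TX_J)^{-1}M^T\big).
\end{equation}
\end{lemma}

The expansion \eqref{old} is of this form, with $L^2=qn\lambda^2$.

Inequality \eqref{E1} says that nothing is lost by our method. If a Gaussian expansion has a remainder with $\|e\|_2=o(\sqrt q)$ at radius $\rho$, that is $L\rho=o(\sqrt q)$, choose $L\ll\sqrt n\lambda\ll\sqrt q/\rho$. In every direction our set is then at most $1+o(1)$ times as wide as the ellipsoid $\{\|M(\hat b_J-\theta)\|_2\le\sigma_0c_\alpha\}$.

Inequality \eqref{E2} says that much can be gained. If $X$ has independent standard normal entries and $p-q\ge4n$, then $\Lambda\ge1/5$ with probability tending to one. Every expansion whose ellipsoid has the right order of size, say $M^TM\succeq\delta X_J^TX_J$, then has $L^2\ge\delta q/5$. The next lemma shows that $n\lambda^2$ of order $\log p$ suffices in Theorem \ref{main}. At equal size, our remainder is smaller by a factor of order $q/\log p$.

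\subsection{Gaussian designs}

\begin{lemma}\label{design}
Let $\Omega$ be the $\ell_1$-norm. Let the rows of $X$ be independent $\mathcal N_p(0,\Sigma)$, with $\Sigma$ non-singular and $\Sigma_{kk}\le1$ for all $k$. Put $\mathcal I_J:=((\Sigma^{-1})_{J,J})^{-1}$. For $x>0$, with probability at least $1-e^{-x}$,
\[
\|b\|_\lambda\ge\Big(1-\frac{1+\sqrt q+\sqrt{2x}}{\sqrt n}-\frac2\lambda\sqrt{\frac{\log(2p)}n}\Big)\sqrt{n\,b^T\mathcal I_Jb}\qquad\text{for all }b\in\R^q .
\]
\end{lemma}

\noindent{\bf Asymptotics.} Fix $\alpha<1/2$, let $q=o(n)$, and take $\lambda=A_n\sqrt{\log p/n}$ with $A_n\to\infty$ slowly. Suppose that $\hat\beta$ has the usual rate $\|\hat\beta-\beta^0\|_1/\sigma_0=O_{\PP}(s_0\sqrt{\log p/n})$. Then $\rem=O_{\PP}(A_n^2s_0^2\log^2p/n)$.

If $s_0\log p=o(\sqrt n\,q^{1/4})$ and $\hat\sigma$ is as in Corollary \ref{cor}(ii), the critical value $c_\alpha$ is valid. If only $s_0\log p=o(\sqrt{nq})$ and $\hat\sigma/\sigma_0\to1$ in probability, then $\rem=o_{\PP}(q)$, and a critical value $(1+o(1))c_\alpha$ is valid. In both cases all widths are at most $1+o_{\PP}(1)$ times those of the efficient ellipsoid $\{n\,b^T\mathcal I_Jb\le\sigma_0^2c_\alpha^2\}$. The matrix $\Sigma$ is unknown, and its inverse need not be sparse.

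\section{Discussion}\label{sec.disc}

Theorem \ref{main} keeps the critical value in \eqref{old2} and removes the dependence of the remainder on the group size. What is given up is the Gaussian form of the main term, and Lemma \ref{expansion} shows that this cannot be avoided. The pivot $\zeta$ is only dominated by $\chi_q$, so the sets may be conservative.

Three limitations remain. First, each interval \eqref{intervals} comes from a convex program, but we do not know how to evaluate the supremum $T(\theta)$ in time polynomial in $q$. Any finite collection of the intervals gives a larger set with the same coverage guarantee. Second, Theorem \ref{optimal} concerns procedures that satisfy the bound of Theorem \ref{main} at all levels and know only a bound on the $\Omega$-error. At a single level one may favour some directions at the expense of others, and we claim no optimality over non-convex classes of sparse vectors. Third, we have not determined the best constant that could replace $\sqrt2$.

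\section{Proofs}\label{sec.proofs}

\subsection{Proof of the result in Section \ref{sec.lasso}}

\begin{proof}[Proof of Lemma \ref{KKT}]
Compare the criterion in \eqref{N} at $\hat\gamma(b)$ and at $\hat\gamma(b)\pm s\gamma$, use the triangle inequality for $\Omega$, and let $s\downarrow0$. This gives \eqref{K1}. Comparison with $(1\pm s)\hat\gamma(b)$ gives $r(b)^TX_{-J}\hat\gamma(b)=d^2(b)$. Now \eqref{K2} follows from $X_Jb'=r(b')+X_{-J}\hat\gamma(b')$. The last criterion in the lemma is coercive, because $X_J$ has rank $q$. At a minimizer, $\gamma$ solves \eqref{N}, and the derivative in $b$ gives $X_J^Tr(b)=a$.
\end{proof}

\subsection{Proofs of the main results in Section \ref{sec.sets}}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{K1} and the Cauchy--Schwarz inequality, for every $b$,
\[
\big|r(b)^T\big(\epsilon-X_{-J}(\hat\beta_{-J}-\beta_{-J}^0)\big)\big|/\sigma_0\le N(b)\zeta+d(b)\sqrt{\rem}\le D(b)\sqrt{\zeta^2+\rem}.
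\]
This is the first claim.

For the second, take $b_1,\dots,b_m$ with $N(b_i)=1$. The variables $\xi_i:=r(b_i)^T\epsilon/\sigma_0$ have covariances $K_{ij}=r(b_i)^Tr(b_j)$, and $1-K_{ii}=d^2(b_i)$. With $a_i:=X_J^Tr(b_i)\in\R^q$, define
\[
A_{ij}:=\tfrac12(a_i^Tb_j+a_j^Tb_i)=\tfrac14(a_i+b_i)^T(a_j+b_j)-\tfrac14(a_i-b_i)^T(a_j-b_j).
\]
This is a Gram matrix of rank at most $q$ minus a Gram matrix. So it has at most $q$ positive eigenvalues. By \eqref{K2}, $A_{ii}=1$ and $|A_{ij}-K_{ij}|\le d(b_i)d(b_j)$. Theorem \ref{comparison} gives $\PP(\max_i|\xi_i|\le c_\alpha)\ge1-\alpha$. Finally, let the $r(b_i)$ run through a countable dense subset of $\{r(b):N(b)=1\}$.

(ii) Since $\Psi$ is a semi-norm, $\|\theta-\theta'\|_\lambda\le T(\theta)+T(\theta')$. By \eqref{K2}, $\|b\|_\lambda\ge N^2(b)/D(b)$. It remains to note that $D^2\le2N^2$ and $\|r\|_2^2D^2=N^4-d^4\le N^4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
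Part (i) is immediate. For (ii), fix $\alpha<\alpha_1\le1/2$. By the central limit theorem, $c_\alpha^2=O(q)$ and $\inf_q(c_\alpha^2-c_{\alpha_1}^2)/\sqrt q>0$. Hence $c_{\alpha_1}^2+\rem\le c_\alpha^2\hat\sigma^2/\sigma_0^2$ with probability tending to one. Apply Theorem \ref{main} at level $\alpha_1$, and let $\alpha_1\downarrow\alpha$.
\end{proof}

\subsection{Proof of the comparison inequality in Section \ref{sec.comp}}

We use Ehrhard's inequality \cite{Ehrhard}: if $G$ is a standard Gaussian vector, then $E\mapsto\Phi^{-1}(\PP(G\in E))$ is concave under Minkowski convex combinations of non-empty convex sets $E$.

Let $G_k$ be standard Gaussian in $\R^k$. For $t>0$ and $y\ge0$ define
\[
F_k(t,y):=\PP(\|G_k+u\|_2\le t),\quad\text{where }\|u\|_2^2=2y,\qquad \psi_k:=\Phi^{-1}(F_k).
\]
Primes denote derivatives in $y$.

\begin{lemma}\label{probit}
(i) We have $\psi_k'<0$ and $\psi_k''\ge0$.

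(ii) For each $t_0>0$, $\psi_k(t,y)-(t-\sqrt{2y})\to0$ as $t+y\to\infty$ with $t\ge t_0$.
\end{lemma}

\begin{proof}
(i) Put $\nu=k/2$ and $x=t^2/2$, and let $\Pi_\nu$ be the Gamma$(\nu)$ distribution function. The Poisson mixture formula
\[
F:=F_k=e^{-y}\sum_{j\ge0}\frac{y^j}{j!}\,\Pi_{\nu+j}(x)
\]
extends $F$ smoothly to all real $y$. Termwise differentiation gives
\[
f:=-F'=e^{-x-y}x^\nu g(xy),\qquad \partial_xF=e^{-x-y}x^{\nu-1}\big(\nu g(xy)+xy\,\dot g(xy)\big),
\]
where $\dot g$ is the derivative of
\[
g(z):=\sum_{j\ge0}\frac{z^j}{j!\,\Gamma(\nu+j+1)}=\frac1{\Gamma(\nu+1)}\prod_{i\ge1}\Big(1+\frac z{z_i}\Big),\qquad 0<z_1<z_2<\cdots .
\]
This is the product formula for the Bessel function of order $\nu$ \cite[Chapter XV]{Watson}.

On the curve $y=-z_1/x$ we have $F'=0$ and $\partial_xF<0$. So $F$ is strictly decreasing in $x$ along this curve. Its limit as $x\to\infty$ is $1$, and therefore $F>1$ on the curve.

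Now fix $x$. On $(-z_1/x,\infty)$ we have $f>0$, and $F<1$ at $y=0$. Hence $F=1$ at some $y_0\in(-z_1/x,0)$. On $(y_0,\infty)$ put $\psi:=\Phi^{-1}(F)$ and $\kappa:=-\psi'=f/\varphi(\psi)>0$. We must show that $\kappa$ is non-increasing.

As $y\downarrow y_0$, $\kappa\to\infty$. For $y\geq 0$ we have $F\ge e^{-y}\Pi_\nu(x)$, so $\psi\ge-O(\sqrt y)$ as $y\to\infty$, and $\liminf_{y\to\infty}\kappa=0$. If $\kappa$ were not non-increasing, it would thus have a local minimum $y_-$ and a local maximum $y_+>y_-$ with $\kappa(y_-)<\kappa(y_+)$.

We have $\log\kappa=\log f+\psi^2/2+\text{const}$. At a critical point of $\kappa$, where $\psi''=0$, this gives
\[
(\log\kappa)''=\kappa^2-\mu,\qquad \mu(y):=-(\log f)''=\sum_i(y+z_i/x)^{-2}.
\]
It follows that $\mu(y_-)\le\kappa^2(y_-)<\kappa^2(y_+)\le\mu(y_+)$. This is impossible, since $\mu$ is decreasing.

(ii) Put $s=\sqrt{2y}$. The ball with centre $-u$ and radius $t$ lies in a half-space of Gaussian measure $\Phi(t-s)$, so $\psi_k\le t-s$. For the lower bound fix $\delta>0$. We may assume that $t-s$ converges in $[-\infty,\infty]$.

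If the limit is finite, then $s\to\infty$ and $\|G_k+u\|_2-s$ is asymptotically standard normal, which gives the claim. If it is $+\infty$, then eventually
\[
1-F_k\le\PP(\|G_k\|_2>t-s)\le1-\Phi(t-s-\delta).
\]
If it is $-\infty$, the ball contains a ball of radius $\min(t_0,\delta/4)$ whose points have norm at most $s-t+\delta/2$. So eventually $F_k\ge\text{const}\cdot e^{-(s-t+\delta/2)^2/2}\ge\Phi(t-s-\delta)$.
\end{proof}

\begin{lemma}\label{trace}
Let $S\succeq0$ be partitioned into blocks, with $S_{11}$ of size $q\times q$. Suppose that $S_{11}-S_{12}(\kappa I+S_{22})^{-1}S_{21}\preceq\kappa I$ for some $\kappa>0$. Then $\tr S_{11}-\tr S_{22}\le q\kappa$.
\end{lemma}

\begin{proof}
Write $S_{ij}=R_i^TR_j$. The matrix in the assumption equals $\kappa R_1^T(\kappa I+R_2R_2^T)^{-1}R_1$. So the assumption says that $R_1R_1^T\preceq\kappa I+R_2R_2^T$. Take the trace over the range of $R_1$, which has dimension at most $q$.
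\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{onesided}
Let $\eta\sim\mathcal N_m(0,C)$ with $C$ non-singular, and let $A$ be symmetric with at most $q$ positive eigenvalues. Suppose that for some involution $i\mapsto i^*$ of the indices, and all $i,j$,
\[
A_{ii}=C_{ii}=1,\qquad A_{ij}\le C_{ij},\qquad C_{i^*j^*}=C_{ij},\qquad A_{i^*j}=-A_{ij}.
\]
Then $\PP(\max_i\eta_i\le t)\ge\PP(\chi_q\le t)$ for all $t>0$.
\end{lemma}

\begin{proof}
The matrix $A$ has positive trace, and $\PP(\chi_q\le t)$ decreases in $q$. So we may assume that $A$ has exactly $q\geq1$ positive eigenvalues. Let $k\ge0$ be the number of negative ones. The spectral decomposition gives
\[
A=BQB^T=B_1B_1^T-B_2B_2^T,\qquad Q:=\operatorname{diag}(I_q,-I_k),
\]
where $B=(B_1,B_2)$ is injective and has the same range as $A$. In particular $(Bw)_{i^*}=-(Bw)_i$ for all $w$. We write $w=(u,v)\in\R^q\times\R^k$ and
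\[
y:=w^TQw/2=(\|u\|_2^2-\|v\|_2^2)/2 .
\]

\emph{Step 1: a differential inequality.} Put $H(a):=\PP(\eta\le a)$, $h(t,w):=H(t\one-Bw)$ and $\ell:=\Phi^{-1}(h)$. These functions are smooth. In $w$, the function $\ell$ is even by the symmetry assumptions, and concave by Ehrhard's inequality.

The function $H(a/\sqrt s)$ solves the heat equation with covariance $C$. At $s=1$ this says $\tr(C\nabla^2H)=-a^T\nabla H$. The mixed second derivatives of a distribution function are non-negative, so $\tr(A\nabla^2H)\le\tr(C\nabla^2H)$. From now on $\nabla$ acts on $w$. We have shown that
\[
t\,\partial_th+w^T\nabla h+\tr(Q\nabla^2h)\le0 .
\]
In terms of $\ell$ this reads
\begin{equation}\label{pde1}
t\,\partial_t\ell+w^T\nabla\ell+\tr(Q\nabla^2\ell)-\ell\,\nabla\ell^TQ\nabla\ell\le0 .
\end{equation}
In the same way, the heat equation for $\PP(\|\sqrt sG_q+u\|_2\le t)$ shows that $\psi:=\psi_q$ satisfies
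\begin{equation}\label{pde2}
t\,\partial_t\psi+2y\psi'+(q\psi'+2y\psi'')-2y\psi\psi'^2=0\qquad(y\ge0).
\end{equation}

\emph{Step 2: maximizing over $v$.} Extend $\psi$ to $y<0$ by its second-order Taylor polynomial in $y$ at $0$. The extension is $C^2$ in $(t,y)$. By Lemma \ref{probit}(i), $\kappa:=-\psi'>0$ and $\psi''\ge0$ everywhere. Define
\[
\Delta(t,w):=\ell(t,w)-\psi(t,w^TQw/2).
\]
Then
\begin{equation}\label{hess}
\nabla^2\Delta=\kappa Q-S,\qquad S:=-\nabla^2\ell+\psi''Qww^TQ\succeq0 .
\end{equation}
The block of this Hessian belonging to $v$ is $-\kappa I-S_{22}$, which is negative definite. Moreover $\Delta\to-\infty$ as $\|v\|_2\to\infty$, because $\ell(t,w)\le\ell(t,0)$ and $\psi\to\infty$ as $y\to-\infty$. Hence
\[
W(t,u):=\max_v\Delta(t,u,v)
\]
has a unique maximizer $v(t,u)$. By the implicit function theorem $W$ is $C^2$. Its first derivatives are those of $\Delta$ at the maximizer, and its Hessian in $u$ is the Schur complement
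\begin{equation}\label{schur}
\kappa I-S_{11}+S_{12}(\kappa I+S_{22})^{-1}S_{21}.
\end{equation}
If $k=0$, then simply $W=\Delta$. Since $\Delta(t,0,v)$ is even and concave in $v$, we have $W(t,0)=\Delta(t,0)$. So the lemma asserts that $W(t_0,0)\ge0$ for each $t_0>0$.

\emph{Step 3: behaviour at infinity.} Fix $u$. For every probability vector $\pi\in\R^m$ we have $\pi^TA\pi\le\pi^TC\pi$, that is,
\[
\|B_1^T\pi\|_2^2\le\|B_2^T\pi\|_2^2+\|C^{1/2}\pi\|_2^2 .
\]
Therefore the maximum of $\pi^T(C^{1/2}z-B_2v-B_1u)$ over the ball $\|z\|_2^2+\|v\|_2^2\le\|u\|_2^2$ is non-negative. By the minimax theorem, a single point $(z,v)$ of this ball serves for all $\pi$. For $w=(u,v)$ this means
\[
Bw\le C^{1/2}z,\qquad \|z\|_2^2\le2y .
\]
The rows of $C^{1/2}$ have unit length, and we draw two conclusions.

First, with $\eta=C^{1/2}G_m$, we have $\eta+Bw\le\|G_m+z\|_2\one$. Thus $h(t,w)\ge F_m(t,y)$, and
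\[
W(t,u)\ge\psi_m(t,y)-\psi_q(t,y).
\]
Second, $(Bw)_{i^*}=-(Bw)_i$ gives $\|Bw\|_\infty\le\sqrt{2y}$. As $B$ is injective, $y\to\infty$ when $\|u\|_2\to\infty$. By Lemma \ref{probit}(ii), it follows that $\liminf W(t,u)\ge0$ as $t+\|u\|_2\to\infty$ with $t\ge t_0$.

\emph{Step 4: the min-max point.} Suppose that $W(t_0,0)<0$. By Step 3, for small $\delta>0$ the function $W(t,u)+\delta/t$ attains a negative minimum on $[t_0,\infty)\times\R^q$. Let $(t,u)$ be a minimizer and $w=(u,v(t,u))$. At this point
\[
\Delta<0,\qquad \partial_t\Delta\ge\delta/t^2>0,\qquad\nabla\Delta=0,
\]
and the matrix \eqref{schur} is positive semi-definite.

From $\nabla\Delta=0$ we get $\nabla\ell=\psi'Qw$. Hence $w^T\nabla\ell=2y\psi'$ and $\nabla\ell^TQ\nabla\ell=2y\psi'^2$. Since $\ell$ is even and concave, $w^T\nabla\ell\le0$. So $y\ge0$, and \eqref{pde2} applies. Lemma \ref{trace} gives $\tr(QS)\le q\kappa$, which by \eqref{hess} is the inequality
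\[
\tr(Q\nabla^2\ell)\ge q\psi'+2y\psi'' .
\]
Insert these relations in \eqref{pde1} and subtract \eqref{pde2}. The result is
\[
t\,\partial_t\Delta\le2y\psi'^2\Delta\le0,
\]
which contradicts $\partial_t\Delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Delete variables that vanish, and keep only one from each set of variables that agree up to sign. By interlacing, the assumption on $A$ is preserved. We may suppose that at least one variable remains.

Let $g_0$ be standard normal and independent of $\xi$. For $s=\pm1$ put $\eta_{i,s}:=s\xi_i+d_ig_0$. These variables are distinct and have unit variance. Their covariances satisfy
\[
C_{(i,s),(j,s')}=ss'K_{ij}+d_id_j\ge ss'A_{ij}.
\]
The matrix on the right has as many positive eigenvalues as $A$. With the involution $(i,s)\mapsto(i,-s)$, all assumptions of Lemma \ref{onesided} hold, except perhaps non-singularity.

Choose $c\in[0,1)$ at least as large as all off-diagonal entries of $C$. For $0<\delta<1$, the matrix $(1-\delta)C+\delta(c\one\one^T+(1-c)I)$ is non-singular, has unit diagonal and the same symmetry, and is entrywise at least $C$. Apply Lemma \ref{onesided} to it and let $\delta\downarrow0$. Since the event in question is closed, we obtain
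\[
\EE\,P(g_0)\ge\PP(\chi_q\le t),\qquad P(x):=\PP(|\xi_i|+d_ix\le t\ \text{for all }i).
\]

By Ehrhard's inequality, $\Phi^{-1}(P)$ is concave on the interval where $P>0$. This interval contains a neighbourhood of $0$. So for $a:=\Phi^{-1}(P(0))$ and some $a_1\in\R$, we have $P(x)\le\Phi(a+a_1x)$ for all $x$. Therefore
\[
\tfrac12\le\PP(\chi_q\le t)\le\EE\,\Phi(a+a_1g_0)=\Phi\Big(a\big/\sqrt{1+a_1^2}\Big).
\]
This forces $a\ge0$, and then the right-hand side is at most $\Phi(a)=P(0)$.
\end{proof}

\subsection{Proofs of the results on size in Section \ref{sec.size}}

By rescaling we take $\sigma_0=1$.

\begin{proof}[Proof of Theorem \ref{optimal}]
(i) The second inequality is in Theorem \ref{main}. For the first, fix $b$ and $t>0$. Consider the two parameters $(\beta_J^0,\beta_{-J}^0)=\pm t(b,-\hat\gamma(b))$, and put $\rho=t\,\Omega(\hat\gamma(b))$. The means of $Y$ are $\pm t\,r(b)$, so the two distributions are at total variation distance $1-2\Phi(-t\|r(b)\|_2)$.

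Take $\alpha=\Phi(-t\|r(b)\|_2)/2$. A set with coverage $1-\alpha$ at both parameters then contains both $tb$ and $-tb$ with positive probability. Hence
\[
t\|b\|\le\sqrt{c_\alpha^2+t^2d^2(b)} .
\]
As $t\to\infty$ we have $c_\alpha/t\to\|r(b)\|_2$, because $c_\alpha^2\sim2\log(1/\alpha)$ for $\alpha\to0$. (If $r(b)=0$, then $\alpha$ stays fixed.) This gives $\|b\|\le N(b)$.

(ii) Let $\alpha=1/4$ and $c=c_\alpha$. Let the rows $x_1,\dots,x_n$ of $X_J$ be distinct unit vectors in $\R^2$ with non-negative entries. Take $X_{-J}=I_n$ and $\Omega=\|\cdot\|_\infty$. Choose $\rho$ so large that $(2\rho+3c)x_j^Tx_k\le2\rho$ for all $j\ne k$. Put $n\lambda^2=c/\rho$ and $R^2:=c^2+n\lambda^2\rho^2=c^2+c\rho$.

Let $\PP_0$ correspond to $\beta_J^0=0$ and $\beta_{-J}^0=\rho\one$. With $e_j$ the $j$-th unit vector, let $\PP_j$ correspond to
\[
\beta_J^0=\theta_j:=(2\rho+3c)x_j,\qquad \beta_{-J}^0=\rho\one+3c\,e_j-X_J\theta_j .
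\]
All these nuisance vectors have sup-norm at most $\rho$. The mean of $Y$ under $\PP_j$ exceeds that under $\PP_0$ by $3c\,e_j$. So the $\chi^2$-divergence of $n^{-1}\sum_{j\geq1}\PP_j$ from $\PP_0$ is $(e^{9c^2}-1)/n$. For large $n$ their total variation distance is less than $1/2$. A set with coverage $3/4$ then contains both $0$ and $\theta_j$ with positive probability, for some $j$.

On the other hand, with $\gamma=\hat\gamma(\theta_j)$,
\[
2\rho+3c=x_j^T\theta_j\le\|X_J\theta_j-\gamma\|_2+\|\gamma\|_\infty\le N(\theta_j)\sqrt{1+\rho/c}=N(\theta_j)R/c .
\]
Thus $N(\theta_j)>2R$, and $N$ is not attainable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expansion}]
At $\beta^0=0$ the assumption says that $Z:=M\hat b_J(\epsilon)$ is standard Gaussian. The map
\[
\mu(f):=\EE\,M\hat b_J(f+\epsilon)=\EE\,Z\exp(f^T\epsilon-\|f\|_2^2/2)
\]
vanishes at $0$ and has derivative $U^T:=\EE\,Z\epsilon^T$ there. By the Cauchy--Schwarz inequality, $U$ has operator norm at most one.

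Taking expectations in the assumption at $\beta^0=t\beta$ gives $\|\mu(tX\beta)-tM\beta_J\|_2\le tL\,\Omega(\beta_{-J})$ for $t>0$. Divide by $t$ and let $t\downarrow0$. Since $\beta$ is arbitrary, we find
\[
U^TX_J=M,\qquad \|U^TX_{-J}\gamma\|_2\le L\,\Omega(\gamma)\quad\text{for all }\gamma .
\]
Hence $\|Mb\|_2\le\|r(b)\|_2+L\,d(b)/(\sqrt n\lambda)$. As $d\le N$, Theorem \ref{main}(ii) gives \eqref{E1}.

For the $\ell_1$-norm, each column of $U^TX_{-J}$ has length at most $L$. With $P_J$ the projection onto the range of $X_J$, we get
\[
L^2\ge\frac{\tr(U^TX_{-J}X_{-J}^TU)}{p-q}\ge\Lambda\,\tr(U^TU)\ge\Lambda\,\tr(U^TP_JU),
\]
which is \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{design}]
The argument is of the kind used in \cite{RWY}. Write $X=G\Sigma^{1/2}$, where $G$ has independent standard normal entries, and let
\[
\mathcal S:=\{\Sigma^{1/2}\beta:\ \|\Sigma^{1/2}\beta\|_2=1,\ \|\beta_{-J}\|_1\le\sqrt2/\lambda\}.
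\]
Gordon's theorem \cite{Gordon} states that, with probability at least $1-e^{-x}$,
\[
\min_{s\in\mathcal S}\|Gs\|_2\ge\sqrt n-1-\omega-\sqrt{2x},\qquad \omega:=\EE\max_{s\in\mathcal S}G_p^Ts .
\]
Split $G_p$ into its projection onto the span of the columns of $\Sigma^{1/2}$ with index in $J$, and the rest. The first part contributes at most $\sqrt q$ to $\omega$. The second part acts only on $\beta_{-J}$, through centred Gaussian variables of variance at most one. So $\omega\le\sqrt q+2\sqrt{\log(2p)}/\lambda$.

Let $b^T\mathcal I_Jb=1$. If $\|\hat\gamma(b)\|_1>\sqrt2/\lambda$, then $\|b\|_\lambda\ge d(b)/\sqrt2>\sqrt n$. Otherwise put $\beta=(b,-\hat\gamma(b))$. Since $\beta^T\Sigma\beta\ge b^T\mathcal I_Jb=1$, the normalization of $\Sigma^{1/2}\beta$ lies in $\mathcal S$. Therefore $\|b\|_\lambda\ge\|r(b)\|_2=\|X\beta\|_2\ge\min_{s\in\mathcal S}\|Gs\|_2$.
\end{proof}

\end{document}
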